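\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sca}{\mathbf{S}}
\newcommand{\Asca}{\mathbf{A}}

\title{A short proof of the mass-ratio expansion for a single scattering via a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heavy quantum particle collides once with a light one through a repulsive point interaction, and the light particle is traced out. Clark expanded the resulting map on heavy-particle observables to second order in the mass ratio $\lambda$, and stated an $O(\lambda^3)$ error bound in weighted norms for dimensions one and three. We give a short proof based on a linear change of variables, Taylor's formula and the Cauchy--Schwarz inequality. In dimension three we obtain the bound with exactly the original norms. In dimension one we show that the bound is false with the original norm on the state of the light particle. We prove it after adding one term to that norm, and show that the power of momentum in this term cannot be lowered.
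\end{abstract}

\section{Introduction}

Collisional decoherence is commonly modelled by computing what one gas particle does to a massive test particle and then accumulating such events~\cite{JZ,HS}. When the ratio $\lambda=m/M$ of the masses is small, the replacement of a collision by an instantaneous scattering has been justified in~\cite{DFT,CCF,AFFT,AHN}. Clark~\cite{Clark} starts from the two-body scattering operator $\Sca_\lambda$ of a repulsive point interaction and expands its reduced effect to second order in $\lambda$. His error estimate is the input for the semigroup limit in~\cite{Clark2}. We give a simpler proof of this estimate, for which we know of no proof other than the original one.

Let $n\in\{1,3\}$. We work in the momentum representation on $L^2(\R^n)\otimes L^2(\R^n)$. The heavy and light momenta are $P$ and $p$, and the positions are $X=i\nabla_P$ and $x=i\nabla_p$. For a bounded heavy-particle observable $G$ and a light-particle density matrix $\rho$, define $\epsilon(G,\lambda)$ by
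\begin{equation}\label{Exp}
\Tr_2\big[(I\otimes\rho)\Sca_\lambda^*(G\otimes I)\Sca_\lambda\big]=G+\lambda M_1(G)+\lambda^2M_2(G)+\epsilon(G,\lambda),
\end{equation}
with $M_1,M_2$ given below. Theorem~4.2 of~\cite{Clark} (we refer throughout to the arXiv text) asserts that
\begin{equation}\label{Printed}
\|\epsilon(G,\lambda)\|\le c\lambda^3\|\rho\|_{wtn}\|G\|_{wn}\qquad\text{for all }\lambda\ge0,
\end{equation}
where $\|\cdot\|_{wtn}$ is the weighted trace norm recalled in~\eqref{Wtn} and
\[
\|G\|_{wn}=\|G\|+\||X|G\|+\|G|X|\|+\sum_{i,j}\big(\|X_iP_jG\|+\|GP_jX_i\|\big)+\sum_{e_1+e_2\le3}\||P|^{e_1}G|P|^{e_2}\|.
\]
Here $e_1,e_2$ are nonnegative integers, and products involving unbounded operators are read as quadratic forms.

For $n=3$ we prove~\eqref{Printed} as it stands. For $n=1$ the inequality~\eqref{Printed} is false, as we show in Appendix~\ref{Counter}. We prove it with $\||p|[x,[x,\rho]]\|_1$ added to $\|\rho\|_{wtn}$. This term already arises in Clark's estimate of his first difference, but it is missing from his norm. The same step of his argument produces the weight $|p|^3$ for $n=3$, which is also missing from the norm. There the weight turns out to be unnecessary.

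The scattering operator is explicit~\cite{AGHH,Clark}. Put $\mu=\lambda/(1+\lambda)$, and let $K=P+p$ and $q=p-\mu K$ be the total and relative momenta. Let $\Pi_\mu$ average a wave function over the spheres $|q|=\text{const}$ at fixed $K$. Then
\begin{equation}\label{Scat}
\Sca_\lambda=I+s_\lambda(|q|)\Pi_\mu,\qquad s_\lambda(k)=\frac{-i\mu a(k)}{1+\frac i2\mu a(k)},\qquad a(k)=c_nk^{n-2}.
\end{equation}
The constant $c_n>0$ is fixed; in the notation of~\cite{Clark}, $c_1=\alpha_0$ and $c_3=2l_0$. The operator $\Sca_\lambda$ is unitary because $|1+s_\lambda|=1$.

The coefficients in~\eqref{Exp} are
\begin{equation}\label{Coeff}
M_1(G)=i[V_1,G],\qquad M_2(G)=i[H,G]+\varphi(G)-\tfrac12\{\varphi(I),G\},
\end{equation}
where $H=V_2+\frac12\sum_i\{A_i,P_i\}$. To give the remaining terms, write $\rho=\sum_j|f_j\rangle\langle f_j|$ with the eigenvalues absorbed into the $f_j$. Let $D=\nabla_{k_1}+\nabla_{k_2}$ act on the kernel $\rho(k_1,k_2)$, and let $d\sigma$ be normalized Haar measure on $O(n)$. Then
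\begin{align}
V_1&=\int dq\,d\sigma\,a(|q|)\,\rho(\sigma q,q)\,e^{i(\sigma q-q)\cdot X},\label{V1}\\
A_i&=\int dq\,d\sigma\,a(|q|)\,(D_i\rho)(\sigma q,q)\,e^{i(\sigma q-q)\cdot X},\label{Ai}\\
V_2&=(n-1)V_1+\frac12\int dq\,d\sigma\,a(|q|)\,(q+\sigma q)\cdot(D\rho)(\sigma q,q)\,e^{i(\sigma q-q)\cdot X},\label{V2}\\
\varphi(G)&=\sum_j\int dp\,m_{j,p}^*Gm_{j,p},\qquad m_{j,p}=a(|p|)\int d\sigma\,f_j(\sigma p)\,e^{i(\sigma p-p)\cdot X}.\label{Phi}
\end{align}
In polar coordinates these are Clark's expressions, up to misprints. His $V_2$ lacks the factor $\frac12$ and the term $(n-1)V_1$. In his $\varphi$ the arguments of $\rho$ are transposed, and his Kraus operators lack a factor $|p|^{-1}$. There is no freedom here, since an $O(\lambda^3)$ error determines $M_1$ and $M_2$.

The proof in~\cite{Clark} represents the reduced map as an integral of non-commuting shifts, dilations and multiplication operators. It develops a theory for such integrals, which converge only strongly, and then estimates six successive differences. Two observations let us dispense with this machinery. First, in suitable variables the term linear in $\Sca_\lambda-I$ is a scalar integral in which the recoil of the heavy particle merely translates the kernel of $\rho$. Second, the quadratic term need not be computed at all. It has the form $\sum_jE_j^*GE_j$, so a first-order approximation of $E_j$ suffices, and this comes from the chain rule.

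Several ingredients are due to~\cite{Clark}: the splitting into linear and quadratic terms, the averaging over rotations, the Taylor expansion of $\rho$ along the diagonal, and the one-dimensional bound on $s_\lambda$ in Lemma~\ref{Scalar}. Comparison with a fixed scatterer at the level of wave functions is the approach of~\cite{DFT,AFFT}. The spherical mean in Lemma~\ref{Kernel} is an elementary instance of the trace estimates of scattering theory~\cite{AH}. We prove everything that we use beyond~\eqref{Scat}.

Section~\ref{Forms} contains the change of variables, Section~\ref{Bounds} three elementary estimates, and Section~\ref{Main} the theorem and its proof. Appendix~\ref{Counter} gives the counterexample.

\section{Expressions for a single scattering}\label{Forms}

We write $G$ for $G\otimes I$ and $\rho$ for $I\otimes\rho$. Set $\Asca_\lambda=\Sca_\lambda-I$ and $T_\lambda=\Tr_2[\rho\Asca_\lambda]$. Then
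\begin{equation}\label{Split}
\Tr_2[\rho\Sca_\lambda^*G\Sca_\lambda]=G+GT_\lambda+T_\lambda^*G+\Tr_2[\rho\Asca_\lambda^*G\Asca_\lambda].
\end{equation}
For $\sigma\in O(n)$ define
\begin{equation}\label{Rot}
(R_{\sigma,\mu}\Psi)(P,p)=\Psi(u,v),\qquad u=P+q-\sigma q,\qquad v=p-q+\sigma q.
\end{equation}
In the coordinates $(K,q)$ this is the substitution $q\mapsto\sigma q$. Hence $R_{\sigma,\mu}$ is unitary, and $\Pi_\mu=\int d\sigma\,R_{\sigma,\mu}$ is an orthogonal projection.

A trace class operator can be written as $\eta=\sum_j|g_j\rangle\langle g_j'|$ with $\sum_j\|g_j\|\|g'_j\|=\|\eta\|_1$. We use the kernel $\eta(k_1,k_2)=\sum_jg_j(k_1)\overline{g'_j(k_2)}$. For fixed $\sigma$ and $b\in\R^n$, the function $q\mapsto\eta(\sigma q+b,q+b)$ has $L^1$ norm at most $\|\eta\|_1$. It does not depend on the expansion of $\eta$, because its integral against a bounded function is the trace of $\eta$ times a bounded operator. So we need no continuity assumption on kernels.

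Given $\phi,\psi\in C_c^\infty(\R^n)$, a function $h=h(Q,q)$ and $t\ge0$, put
\begin{equation}\label{J}
J_t[h,\eta]=\int dQ\,dq\,d\sigma\;h(Q,q)\,\overline{\phi(Q-q)}\,\psi(Q-\sigma q)\,\eta(\sigma q+tQ,\,q+tQ).
\end{equation}
Inside $J_t$, radial functions such as $a$ and $s_\lambda$ are evaluated at $|q|$. Absolute convergence will follow from Lemma~\ref{Kernel}.

\begin{proposition}\label{Formula}
Let $\tilde s_\lambda=(1+\lambda)^ns_\lambda$. Then $\langle\phi|T_\lambda\psi\rangle=J_\lambda[\tilde s_\lambda,\rho]$.
\end{proposition}

\begin{proof}
We have
\[
\langle\phi|T_\lambda\psi\rangle=\sum_j\int dP\,dp\,d\sigma\,s_\lambda(|q|)\,\overline{\phi(P)f_j(p)}\,\psi(u)f_j(v).
\]
Let $Q=P+q=(1-\mu)K$, so that $\mu K=\lambda Q$. Then
\begin{equation}\label{Change}
P=Q-q,\qquad p=q+\lambda Q,\qquad u=Q-\sigma q,\qquad v=\sigma q+\lambda Q,
\end{equation}
and $dP\,dp=(1+\lambda)^n\,dQ\,dq$.
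\end{proof}

\section{Bounding the coefficient, the kernel and the recoil}\label{Bounds}

From now on $C$ and the constants implicit in $O(\cdot)$ depend only on $n$ and $c_n$. We set $\Lambda=1+|P|$ and use the weights
\[
w(k)=1+k^{n-2},\qquad
\big(w_1(k),w_2(k)\big)=\begin{cases}(1+k^{-1},\ k^{-1}+k),&n=1,\\ \big((1+k)^2,\ (1+k)^2\big),&n=3.\end{cases}
\]
They satisfy
\begin{equation}\label{Weights}
w\le w_1\le w^2,\qquad(1+k)a\le Cw_1,\qquad(1+k)|a'|\le Cw^2.
\end{equation}
On the light-particle space, $a,w,w_1,w_2$ act as functions of $|p|$.

\begin{lemma}\label{Scalar}
Let $0<\lambda\le\frac12$ and $k>0$. Then
\begin{equation}\label{Born}
\tilde s_\lambda=-i\lambda a+O(\lambda^2aw)=-i\lambda a-\lambda^2\big(i(n-1)a+\tfrac12a^2\big)+O(\lambda^3w^3).
\end{equation}
If moreover $r>0$ and $P\in\R^n$ satisfy $|r-k|\le\lambda(k+|P|)$, then
\begin{align}
|s_\lambda(k)|&\le C\lambda\Lambda w(r),\label{S1}\\
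|s_\lambda(k)+i\lambda a(r)|&\le C\lambda^2\Lambda^2w(r)^2,\label{S2}\\
(k+|P|)^2|s_\lambda(k)|&\le C\lambda\,w_2(r)\,(\Lambda^3+\delta_{n,3}k).\label{S3}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{Scat}, $|s_\lambda|\le\min(2,\lambda a)$ and $s_\lambda=-i\mu a-\frac i2\mu a\,s_\lambda$. Iterating the identity once gives $s_\lambda=-i\mu a-\frac12\mu^2a^2-\frac14\mu^2a^2s_\lambda$. Together with $(1+\lambda)^n\mu=\lambda+(n-1)\lambda^2+O(\lambda^3)$, these two identities give~\eqref{Born}.

The hypothesis on $r$ implies
\[
k+|P|\le2(r+|P|)\le2\Lambda(1+r),\qquad|r-k|\le2\lambda\Lambda(1+r).
\]
For $n=3$, the inequalities~\eqref{S1}--\eqref{S3} now follow, in order, from
\begin{gather*}
|s_\lambda(k)|\le c_3\lambda k,\qquad|s_\lambda(k)+i\lambda a(r)|\le C\lambda^2(k+k^2)+c_3\lambda|r-k|,\\
k(k+|P|)^2\le8kr^2+8k|P|^2\le8kr^2+16(1+r)\Lambda^3.
\end{gather*}
For $n=1$ we have $r|s_\lambda(k)|\le(2k+\lambda|P|)|s_\lambda(k)|\le2\lambda c_1+2\lambda|P|$. Thus $|s_\lambda(k)|\le C\lambda\Lambda/r$, which gives~\eqref{S1} and~\eqref{S3}. It also gives~\eqref{S2}, because
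\[
s_\lambda(k)+i\mu a(r)=s_\lambda(k)\,\frac{r-k-\frac i2\mu c_1}{r}\qquad\text{and}\qquad0\le\lambda-\mu\le\lambda^2.\qedhere
\]
\end{proof}

The next lemma is the Cauchy--Schwarz inequality. In dimension three, averaging over a sphere allows one extra power of $|q|$.

\begin{lemma}\label{Kernel}
If $t\ge0$, $\eta$ is trace class and $|h(Q,q)|\le(1+|Q-q|)^3+\delta_{n,3}|q|$, then
\[
|J_t[h,\eta]|\le2\|\Lambda^3\phi\|\,\|\psi\|\,\|\eta\|_1.
\]
\end{lemma}

\begin{proof}
It suffices to take $\eta=|f\rangle\langle g|$. Put
\begin{gather*}
F_1(Q,q)=|(\Lambda^3\phi)(Q-q)\,g(q+tQ)|,\qquad F_2(Q,q)=|\psi(Q-q)\,f(q+tQ)|,\\
\beta(Q,q)=1+\delta_{n,3}|q|(1+|Q-q|)^{-3}.
\end{gather*}
The map $(Q,q)\mapsto(Q-q,q+tQ)$ has Jacobian $(1+t)^n\ge1$. Hence $\|F_1\|\le\|\Lambda^3\phi\|\|g\|$ and $\|F_2\|\le\|\psi\|\|f\|$ in $L^2(\R^{2n})$. Let $F^\circ(Q,q)=\int d\sigma\,F(Q,\sigma q)$ denote the spherical mean in $q$. Since $F_2^\circ$ is radial in $q$,
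\[
|J_t[h,\eta]|\le\int dQ\,dq\,F_1\beta F_2^\circ\le\|F_1\|\,\|\beta F_2^\circ\|\le\|F_1\|\,\|F_2\|\,\big(\sup(\beta^2)^\circ\big)^{1/2}.
\]
For $n=1$ we have $\beta=1$. For $n=3$, with $k=|q|$ and $z=|Q|$, the spherical mean of $(1+|Q-q|)^{-6}$ is at most
\[
\frac12\int_{-1}^1\frac{d\tau}{(1+z^2+k^2-2zk\tau)^2}=\frac1{(1+(z-k)^2)(1+(z+k)^2)}\le\frac1{k^2}.
\]
Therefore $(\beta^2)^\circ\le4$.
\end{proof}

The last lemma compares a recoiling scatterer with a fixed one, without differentiating the heavy wave function.

\begin{lemma}\label{Recoil}
For $0\le\mu\le\frac13$, $\psi\in L^2(\R^n)$ and $g\in H^1(\R^n)$,
\[
\|G(\Pi_\mu-\Pi_0)(\psi\otimes g)\|\le C\mu\|G\|_{wn}\|\psi\|\big(\|(1+|p|)g\|+\|(1+|p|)\nabla g\|\big).
\]
\end{lemma}

\begin{proof}
By density we may take $\psi,g\in C_c^\infty$. Fix $\sigma$, write $R=R_{\sigma,\mu}$, and regard $\Psi=R(\psi\otimes g)=\psi(u)g(v)$ as a function of $(\mu,P,p)$. The matrices
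\[
N=(1-\mu)I+\mu\sigma,\qquad N'=(1-\mu)\sigma+\mu I
\]
have inverses of norm at most $3$. By~\eqref{Rot},
\[
\partial_\mu u=-(I-\sigma)K,\qquad\frac{\partial u}{\partial P}=N,\qquad v+\sigma P=N'K.
\]
Let $\xi=N^{-1}(I-\sigma)K$. The vector field $\partial_\mu+\xi\cdot\nabla_P$ annihilates $u$, and so it sends $v=K-u$ to $\xi$. Consequently
\[
\partial_\mu\Psi=\psi(u)\,\xi\cdot(\nabla g)(v)-\nabla_P\cdot(\xi\Psi)+(\nabla_P\cdot\xi)\Psi.
\]
Here $\nabla_P\cdot\xi$ is the trace of the matrix $N^{-1}(I-\sigma)$, and $\xi=N^{-1}(I-\sigma)N'^{-1}(v+\sigma P)$. Thus $\partial_\mu\Psi$ is a linear combination, with coefficients bounded by $C$, of
\[
R(\psi\otimes p_j\partial_ig),\quad P_jR(\psi\otimes\partial_ig),\quad X_iR(\psi\otimes p_jg),\quad X_iP_jR(\psi\otimes g),\quad R(\psi\otimes g).
\]
The operator $R$ is unitary, and $G$, $GP_j$, $GX_i$ and $GX_iP_j=GP_jX_i+i\delta_{ij}G$ have norms at most $C\|G\|_{wn}$. This bounds $\|G\,\partial_\mu\Psi\|$, and integration in $\mu$ and $\sigma$ finishes the proof.
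\end{proof}

\section{The expansion with third-order error}\label{Main}

Clark's weighted trace norm is
\begin{equation}\label{Wtn}
\begin{split}
\|\rho\|_{wtn}=\|\rho\|_1&+\sum_{e,i,l}\big\||p|^e[x_i,[x_l,\rho]]\big\|_1\\
&+\sum_{e,i}\big\||p|^ex_i\rho x_i|p|^e\big\|_1+\big\||p|^{2(n-2)}\rho|p|^{2(n-2)}\big\|_1,
\end{split}
\end{equation}
where $e\in\{-1,0\}$ for $n=1$ and $e\in\{0,1,2\}$ for $n=3$. Set
\[
\|\rho\|_*=\begin{cases}\|\rho\|_{wtn}+\big\||p|[x,[x,\rho]]\big\|_1,&n=1,\\ \|\rho\|_{wtn},&n=3.\end{cases}
\]

\begin{theorem}\label{Thm}
Let $n\in\{1,3\}$. There is a constant $c$, depending only on $n$ and $c_n$, such that
\[
\|\epsilon(G,\lambda)\|\le c\lambda^3\|\rho\|_*\|G\|_{wn}
\]
for all $\lambda\ge0$, all density matrices $\rho$ with $\|\rho\|_*<\infty$, and all $G$ with $\|G\|_{wn}<\infty$.
\end{theorem}

\begin{proof}
We first record what the norm provides. Since $x_i\rho x_i$ is bounded, each $f_j$ lies in $H^1$. The last two terms of~\eqref{Wtn} are then sums of squared norms of the functions $|p|^e\partial_if_j$ and $|p|^{2(n-2)}f_j$. Hence
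\begin{equation}\label{Nu}
\sum_j\nu_j^2\le C\|\rho\|_*,\qquad\text{where }\nu_j=\|w^2f_j\|+\|w_1\nabla f_j\|.
\end{equation}
We have $D_i\rho=\sum_j\big(|\partial_if_j\rangle\langle f_j|+|f_j\rangle\langle\partial_if_j|\big)$, and $D_iD_l\rho=-[x_i,[x_l,\rho]]$ is self-adjoint. Therefore
\begin{equation}\label{Traces}
\|w^2\rho w^2\|_1+\|w_1(D_i\rho)w_1\|_1+\|(D_iD_l\rho)w_2\|_1\le C\|\rho\|_*.
\end{equation}
By~\eqref{Weights} and~\eqref{Traces}, the scalar integrands in~\eqref{V1}--\eqref{V2} have $L^1$ norm at most $C\|\rho\|_*$. So $V_1,A_i,V_2$ are bounded functions of $X$. They are real, as the substitution $(q,\sigma)\mapsto(\sigma q,\sigma^{-1})$ shows. In particular, $H$ is a symmetric form on the domain of $|P|$.

Next define
\[
B_{j,\mu}\psi=\Pi_\mu(\psi\otimes af_j),\qquad\text{so that }\|B_{j,\mu}\|\le C\nu_j.
\]
Since $(B_{j,0}\psi)(\cdot,p)=m_{j,p}\psi$, we have $\varphi(G)=\sum_jB_{j,0}^*GB_{j,0}$, and $\|\varphi(G)\|\le C\|\rho\|_*\|G\|$. Summing over repeated indices $i,l$ from now on, we also have
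\begin{equation}\label{Ident}
\begin{gathered}
\langle\phi|V_1\psi\rangle=J_0[a,\rho],\qquad\langle\phi|\varphi(I)\psi\rangle=J_0[a^2,\rho],\\
\langle\phi|H\psi\rangle=(n-1)J_0[a,\rho]+J_0[aQ_i,D_i\rho].
\end{gathered}
\end{equation}
The first identity holds because $\psi(Q-\sigma q)=(e^{i(\sigma q-q)\cdot X}\psi)(Q-q)$. The second uses $\Pi_0^*\Pi_0=\Pi_0$ and~\eqref{Change} at $\lambda=0$. The third follows on writing $Q=\frac12\big((Q-q)+(Q-\sigma q)\big)+\frac12(q+\sigma q)$.

Steps 1 and 2 assume $0<\lambda\le\frac12$, so that $\mu\le\frac13$.

\medskip\noindent\textbf{Step 1: the linear terms.}
The operator $e^{-itQ\cdot x}\rho\,e^{itQ\cdot x}$ has kernel $\rho(k_1+tQ,k_2+tQ)$. Its second-order Taylor formula in $t$ holds as a form on Schwartz functions. It then holds in trace norm, since $D_i\rho$ and $D_iD_l\rho$ are trace class. Proposition~\ref{Formula} thus gives
\begin{equation}\label{Taylor}
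\langle\phi|T_\lambda\psi\rangle=J_0[\tilde s_\lambda,\rho]+\lambda J_0[\tilde s_\lambda Q_i,D_i\rho]+\int_0^\lambda dt\,(\lambda-t)\,J_t[\tilde s_\lambda Q_iQ_l,D_iD_l\rho].
\end{equation}
Write $k=|q|$, $P=Q-q$ and $r=|q+tQ|$. Then $|Q|\le k+|P|$ and $|r-k|\le\lambda(k+|P|)$. By~\eqref{S3},
\[
J_t[\tilde s_\lambda Q_iQ_l,D_iD_l\rho]=J_t\big[O\big(\lambda(\Lambda^3+\delta_{n,3}k)\big),\,(D_iD_l\rho)w_2\big].
\]
In the first two terms of~\eqref{Taylor}, both arguments of the kernel have modulus $k$. We insert the second expansion of~\eqref{Born} in the first term, and the first expansion in the second term. Since $w^3\le w^4$ and $aw|Q|\le C\Lambda w_1^2$, the errors are
\[
J_0[O(\lambda^3),w^2\rho w^2]\qquad\text{and}\qquad J_0[O(\lambda^3\Lambda),w_1(D_i\rho)w_1].
\]
Lemma~\ref{Kernel} and~\eqref{Traces} bound all three remainders, and~\eqref{Ident} identifies the main terms. We obtain
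\begin{equation}\label{Linear}
\Big|\Big\langle\phi\Big|\Big(T_\lambda+i\lambda V_1+i\lambda^2H+\frac{\lambda^2}2\varphi(I)\Big)\psi\Big\rangle\Big|\le C\lambda^3\|\rho\|_*\|\Lambda^3\phi\|\|\psi\|.
\end{equation}
By density this holds for all $\phi,\psi$ in the domain of $\Lambda^3$. As $\|\Lambda^3G^*\|+\|\Lambda^3G\|\le C\|G\|_{wn}$, we may apply it to the pairs $(G^*\phi,\psi)$ and $(G\psi,\phi)$. Conjugating the second and adding yields
\begin{equation}\label{Step1}
\Big\|GT_\lambda+T_\lambda^*G-i\lambda[V_1,G]-i\lambda^2[H,G]+\frac{\lambda^2}2\{\varphi(I),G\}\Big\|\le C\lambda^3\|\rho\|_*\|G\|_{wn}.
\end{equation}

\medskip\noindent\textbf{Step 2: the quadratic term.}
Let $E_j\psi=\Asca_\lambda(\psi\otimes f_j)$, so that $\Tr_2[\rho\Asca_\lambda^*G\Asca_\lambda]=\sum_jE_j^*GE_j$. Fix $j$, drop it from the notation, and put $Y=E+i\lambda B_\mu$. Then
\[
(Y\psi)(P,p)=\int d\sigma\,\big(s_\lambda(|q|)+i\lambda a(|v|)\big)\psi(u)f(v),
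\]
and $E\psi$ is the same integral without the term $i\lambda a(|v|)$. By~\eqref{Change}, $v=\sigma q+\lambda(P+q)$. So~\eqref{S1} and~\eqref{S2} apply with $k=|q|$ and $r=|v|$, and give the pointwise bounds
\[
|\Lambda^{-1}E\psi|\le C\lambda\,\Pi_\mu(|\psi|\otimes w|f|),\qquad|\Lambda^{-2}Y\psi|\le C\lambda^2\,\Pi_\mu(|\psi|\otimes w^2|f|).
\]
Hence
\begin{equation}\label{EY}
\|\Lambda^{-1}E\|\le C\lambda\nu,\qquad\|\Lambda^{-2}Y\|\le C\lambda^2\nu.
\end{equation}
For $g=af$, \eqref{Weights} gives $\|(1+|p|)g\|+\|(1+|p|)\nabla g\|\le C\nu$. The origin causes no difficulty. For $n=3$ the function $a(|p|)$ is Lipschitz. For $n=1$ we have $g\in H^1(\R\setminus\{0\})$ and $g/|p|\in L^2$, so $g(0\pm)=0$ and $g\in H^1(\R)$. Lemma~\ref{Recoil} and $\|G^*\|_{wn}=\|G\|_{wn}$ now give
\begin{equation}\label{BB}
\|G(B_\mu-B_0)\|+\|G^*(B_\mu-B_0)\|\le C\lambda\nu\|G\|_{wn}.
\end{equation}
Consider the identity
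\[
E^*GE-\lambda^2B_0^*GB_0=Y^*GE+i\lambda B_\mu^*GY+\lambda^2(B_\mu-B_0)^*GB_\mu+\lambda^2B_0^*G(B_\mu-B_0).
\]
Each term on the right has norm at most $C\lambda^3\nu^2\|G\|_{wn}$. For the first two, use~\eqref{EY} and $\|\Lambda^2G\Lambda\|+\|G\Lambda^2\|\le C\|G\|_{wn}$. For the last two, use~\eqref{BB}. Summing over $j$ with~\eqref{Nu},
\begin{equation}\label{Step2}
\big\|\Tr_2[\rho\Asca_\lambda^*G\Asca_\lambda]-\lambda^2\varphi(G)\big\|\le C\lambda^3\|\rho\|_*\|G\|_{wn}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
For $0<\lambda\le\frac12$ the theorem follows from~\eqref{Split}, \eqref{Step1} and~\eqref{Step2}. The case $\lambda=0$ is trivial. Finally, \eqref{Ident}, \eqref{Traces} and Lemma~\ref{Kernel} give $|\langle\phi|H\psi\rangle|\le C\|\rho\|_*\|\Lambda^3\phi\|\|\psi\|$, whence
\[
\|M_1(G)\|+\|M_2(G)\|\le C\|\rho\|_*\|G\|_{wn}.
\]
The left side of~\eqref{Exp} has norm at most $\|G\|$, and $\|\rho\|_*\ge1$. So for $\lambda>\frac12$ the theorem follows from the triangle inequality.
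\end{proof}

\appendix

\section{The extra weight in dimension one}\label{Counter}

A light particle of momentum $k$ that is reflected leaves with a momentum whose modulus has changed by an amount of order $\lambda k$. The expansion therefore breaks down at $\lambda\sim1/k$. For $n=1$, the norm $\|\cdot\|_{wtn}$ does not detect large $k$.

\begin{proposition}
Let $n=1$. There exist an observable $G$ with $\|G\|_{wn}<\infty$, a constant $c'>0$ and, for all large $k$, density matrices $\rho_k$ and mass ratios $\lambda_k>0$ such that
\[
\sup_k\|\rho_k\|_{wtn}<\infty,\qquad\big\||p|^\theta[x,[x,\rho_k]]\big\|_1=O(k^\theta)\quad(0\le\theta\le1),
\]
while the error for $\rho=\rho_k$ satisfies $\|\epsilon(G,\lambda_k)\|\ge c'k\lambda_k^3$. This holds for any choice of $M_2$ in~\eqref{Exp}.
\end{proposition}

Thus~\eqref{Printed} fails for $n=1$, and the weight $|p|$ added in $\|\rho\|_*$ cannot be replaced by $|p|^\theta$ with $\theta<1$. In this appendix, constants may also depend on the bump function $\chi$ chosen below.

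\begin{proof}
Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$, $\chi(0)>0$ and $\|\chi\|=1$. Put
\[
G=|\chi\rangle\langle\chi|,\qquad\psi=\chi(\cdot-2k),\qquad f=\frac{\chi(\cdot-k)+\chi(\cdot+k)}{\sqrt2},\qquad\rho_k=|f\rangle\langle f|.
\]
The norms of $f,f',f''$ do not depend on $k$, and these functions are supported in $k-1<|p|<k+1$. This gives the stated bounds on $\rho_k$.

Let $F(\lambda)=\langle\chi|\Tr_2[\rho_k\Sca_\lambda^*G\Sca_\lambda]\psi\rangle$. Since $G\psi=0$ and $G\chi=\chi$, \eqref{Split} gives
\[
F(\lambda)=\langle\chi|T_\lambda\psi\rangle+\langle\Asca_\lambda(\chi\otimes f)|G\Asca_\lambda(\psi\otimes f)\rangle.
\]
Take $\lambda\in\{4/k,8/k\}$, and apply Proposition~\ref{Formula} with $\phi=\chi$. The factor $\chi(Q-q)\psi(Q-\sigma q)$ vanishes unless $\sigma=-1$ and $Q,q\in(k-1,k+1)$. In that case $q+\lambda Q>k+1$, so $f(q+\lambda Q)=0$. Hence $\langle\chi|T_\lambda\psi\rangle=0$.

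On the supports of $\chi\otimes f$ and $\psi\otimes f$ we have $|q|=|p-\lambda P|/(1+\lambda)\ge k/2$ for large $k$. There $|s_\lambda(|q|)|\le2c_1\lambda/k$, and we conclude that $F(\lambda)=O(k^{-4})$.

On the other hand, $\langle\chi|M_1(G)\psi\rangle=-i\langle\chi|V_1\psi\rangle$. Translating $Q$ and $q$ by $k$ in~\eqref{Ident}, we find
\[
\langle\chi|V_1\psi\rangle=\frac{c_1}4\int dQ\,dq\,\frac{\chi(Q-q)\chi(Q+q)\chi(q)\chi(-q)}{k+q}\ge\frac{c''}k
\]
for some $c''>0$. With $\lambda=4/k$, the term $M_2$ cancels from the combination
\[
\big\langle\chi\big|\big(4\epsilon(G,\lambda)-\epsilon(G,2\lambda)\big)\psi\big\rangle=4F(\lambda)-F(2\lambda)+2i\lambda\langle\chi|V_1\psi\rangle.
\]
The right side has modulus at least $8c''k^{-2}-O(k^{-4})$. So for large $k$, one of the two values $\lambda_k\in\{4/k,8/k\}$ satisfies $\|\epsilon(G,\lambda_k)\|\ge c''k^{-2}\ge8^{-3}c''k\lambda_k^3$.
\end{proof}

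\end{document}
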